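\documentclass[11pt, twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CoInd}{\operatorname{CoInd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lax}{\operatorname{lax}}
\newcommand{\oplax}{\operatorname{oplax}}
\newcommand{\rproj}{\operatorname{rproj}}
\newcommand{\lproj}{\operatorname{lproj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\lMod}[1]{#1\text{-}\mathbf{Mod}}
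\newcommand{\lYD}[1]{{}^{#1}_{#1}\mathbf{YD}}
\newcommand{\bg}{\mathbf{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Frobenius monoidal induction for arbitrary Hopf algebras]{Induction along every Frobenius extension of Hopf algebras is Frobenius monoidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that induction along a morphism of Hopf algebras over a field is Frobenius monoidal if and only if the morphism is a Frobenius extension, and that this happens as soon as induction carries any lax monoidal structure. Nothing is assumed about dimensions, coradicals, injectivity of the morphism, or bijectivity of the antipodes. One implication comes from a criterion for two-sided adjoints of strong monoidal functors between arbitrary monoidal categories. When the antipodes are bijective, we attach to every Frobenius extension a grouplike element which is trivial exactly when induction of Yetter--Drinfeld modules is braided Frobenius monoidal. In particular, this is the case for all finite extensions of cosemisimple Hopf algebras.
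\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\colon K\to H$ be a morphism of Hopf algebras over a field $\Bbbk$. Restriction of scalars along $\varphi$ is strong monoidal, so its left adjoint
$$\Ind_\varphi=H\otimes_K(-)\colon \lMod{K}\to\lMod{H}$$
has a canonical oplax monoidal structure. We call $\varphi$ a \emph{Frobenius extension}, whether or not it is injective, if $\Ind_\varphi$ is also right adjoint to restriction. Each choice of this second adjunction gives $\Ind_\varphi$ a lax monoidal structure. The problem considered here is whether the choice can be made so that the two structures form a \emph{Frobenius monoidal functor}.

Flake, Laugwitz, and Posur showed that it can for inclusions $K\subset H$ of Hopf algebras with bijective antipodes which are of \emph{right integral type} \cite[Theorem~4.2]{FLPc}. By \cite{Sch,FMS}, this covers the cases where $H$ is finite-dimensional or pointed. Our first theorem removes all of these hypotheses and adds a converse.

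\begin{introtheorem}[See Theorems \ref{thm:Hopf} and \ref{thm:converse}]\label{thm:A}
Let $\varphi\colon K\to H$ be any morphism of Hopf algebras over a field. The antipodes need not be bijective. The following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ is a Frobenius extension.
\item The canonical oplax structure of $\Ind_\varphi$ is part of a Frobenius monoidal structure.
\item The functor $\Ind_\varphi$ admits a lax monoidal structure.
\end{enumerate}
The structure in (ii) is unique up to rescaling, and (i) implies (ii) over any commutative base ring.
\end{introtheorem}

No compatibility with the oplax structure is asked for in (iii). The proof also shows that a Frobenius extension $K\subset H$ is always of right integral type (Corollary~\ref{cor:integral-type}).

The implication (i)$\Rightarrow$(ii) is a case of the following statement, in which the categories need not be additive.

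\begin{introtheorem}[See Theorem \ref{thm:cat}]\label{thm:B}
Let $G\colon\cC\to\cD$ be a strong monoidal functor and let $F$ be both left and right adjoint to $G$. Suppose that the projection formula morphisms $F(V\otimes GW)\to FV\otimes W$ are invertible. Then $F$ admits a Frobenius monoidal structure if and only if $F(\one)$ has a left dual. In this case, the Frobenius monoidal structures extending the canonical oplax structure form a torsor under $\Aut_\cD(\one)$.
\end{introtheorem}

The closest earlier results are the following. Theorem~A of \cite{FLPb}, which we use, starts from a pair of adjunctions whose projection formula morphisms are inverse to each other. Our task is to produce such a pair. Balan \cite{Bal} constructs the second adjunction and a Frobenius monoidal structure when $F$ is precomonadic and the coalgebra $F(\one)$ is already known to be a Frobenius algebra, see also \cite{Yad}. For finite tensor categories, Jaklitsch and Yadav \cite{JY} prove that an exact and faithful two-sided adjoint of a tensor functor is Frobenius monoidal, and that a Frobenius monoidal right adjoint is two-sided. In Theorem~\ref{thm:B}, $F$ need not be faithful, and the Frobenius property of $F(\one)$ is part of the conclusion.

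\smallskip

Next, we turn to the functor $\cZ(\Ind_\varphi)\colon\lYD{K}\to\lYD{H}$ on Yetter--Drinfeld modules constructed in \cite{FLPa}. By \cite{FLPb}, it is braided Frobenius monoidal if $\varphi$ is a \emph{central} Frobenius extension, that is, if it has a Frobenius morphism $H\to K$ which is colinear on both sides. A Frobenius extension $K\subset H$ of finite-dimensional Hopf algebras with unimodular duals is central \cite[Section~4.3]{FLPc}. Jaklitsch and Yadav \cite{JY} then settled the finite-dimensional case: a Frobenius extension is central exactly when it preserves the distinguished grouplike element. Infinite-dimensional Hopf algebras usually have no such element. We show that a relative version always exists and is the only obstruction.

\begin{introtheorem}[See Theorem \ref{thm:YD}]\label{thm:C}
Let $\varphi\colon K\to H$ be a Frobenius extension of Hopf algebras with bijective antipodes over a field. There is a canonical grouplike element $g_\varphi\in H$, commuting with $\varphi(K)$, such that the following are equivalent:
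\begin{enumerate}[(i)]
\item $g_\varphi=1$.
\item $\varphi$ is a central Frobenius extension.
\item $\cZ(\Ind_\varphi)$ is a braided Frobenius monoidal functor.
\item The functor $\cZ(\Ind_\varphi)$ admits a lax monoidal structure.
\end{enumerate}
\end{introtheorem}

This carries the known finite-dimensional criteria over to infinite dimensions.

\begin{introcorollary}[See Corollaries \ref{cor:coFrob} and \ref{cor:coss}]\leavevmode
\begin{enumerate}[(i)]
\item In Theorem~\ref{thm:C}, suppose that $K$ is co-Frobenius. Then so is $H$, and $g_\varphi=a_H\varphi(a_K)^{-1}$ for the distinguished grouplike elements $a_K$ and $a_H$.
\item If a cosemisimple Hopf algebra $H$ is a finitely generated module over a Hopf subalgebra $K$, then $K\subset H$ is a central Frobenius extension.
\end{enumerate}
\end{introcorollary}

For finite-dimensional Hopf algebras, Part (i) gives back the criterion of \cite{JY}. Part (ii) was obtained in \cite[Section~4.3]{FLPc} when $H$ is, in addition, finite-dimensional and semisimple. We also discuss the following examples.
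\begin{itemize}
\item For quantized coordinate algebras at roots of unity, induction of Yetter--Drinfeld modules from the classical coordinate algebra is braided Frobenius monoidal. For quantized enveloping algebras, the analogous functor has no lax monoidal structure. See Section~\ref{sec:quantum}.
\item Both directions of the equivalence (i)$\Leftrightarrow$(ii) in Theorem~\ref{thm:A} fail for bialgebras of dimension at most three. See Section~\ref{sec:bialgebras}.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and states the results we import. Section~\ref{sec:cat} contains the categorical arguments, and Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:main}. Examples and two questions are given in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We suppress associativity and unit constraints, as well as the structure isomorphisms of strong monoidal functors. The identity of an object $X$ is often denoted by $X$, and $\cC(X,Y)$ is the set of morphisms $X\to Y$ in $\cC$. For Hopf algebras, we refer to \cite{Mon,DNR}.

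\subsection{Frobenius monoidal functors and duals}

A \emph{Frobenius monoidal structure} \cite{DP} on a functor $F\colon\cD\to\cC$ of monoidal categories consists of a lax monoidal structure
$$\lax_{V,U}\colon FV\otimes FU\to F(V\otimes U),\qquad \lax_0\colon\one\to F\one,$$
and an oplax monoidal structure $(\oplax,\oplax_0)$ such that
\begin{align}
(\lax_{V,Y}\otimes FU)(FV\otimes\oplax_{Y,U})&=\oplax_{V\otimes Y,U}\lax_{V,Y\otimes U},\label{eq:F1}\\
(FV\otimes\lax_{Y,U})(\oplax_{V,Y}\otimes FU)&=\oplax_{V,Y\otimes U}\lax_{V\otimes Y,U}.\label{eq:F2}
\end{align}
This notion is unchanged if the tensor products of both categories are reversed.

We call $c\colon\one\to A\otimes B$ a \emph{coevaluation} if there is an \emph{evaluation} $B\otimes A\to\one$ satisfying the two zigzag identities with $c$. Then $B$ is a \emph{left dual} of $A$, the evaluation is determined by $c$, and the maps
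\begin{equation}\label{eq:Theta}
\Theta^c_{X,Y}\colon\cC(B\otimes X,Y)\to\cC(X,A\otimes Y),\qquad b\mapsto(A\otimes b)(c\otimes X),
\end{equation}
are bijective. We use the notation $\Theta^c_{X,Y}$ for arbitrary $c$ as well. If $F$ is Frobenius monoidal, then $\oplax_{\one,\one}\lax_0$ is a coevaluation with evaluation $\oplax_0\lax_{\one,\one}$, by \eqref{eq:F1}, \eqref{eq:F2}, and the unit axioms. Thus $F\one$ is its own left and right dual.

\subsection{Adjoints and projection formula morphisms}\label{sec:adjoints}

Let $G\colon\cC\to\cD$ be strong monoidal. Fix an adjunction $F\dashv G$ with unit $\iota$ and counit $\kappa$. A morphism $f\colon FV\to X$ is determined by its \emph{adjunct} $G(f)\iota_V$. The \emph{canonical oplax structure} of $F$ is given by $\oplax_0=\kappa_\one$ and the morphisms $\oplax_{V,U}$ with adjuncts $\iota_V\otimes\iota_U$. The \emph{projection formula morphisms}
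$$\rproj_{V,W}\colon F(V\otimes GW)\to FV\otimes W,\qquad \lproj_{W,V}\colon F(GW\otimes V)\to W\otimes FV,$$
called Hopf operators in \cite{BLV}, have adjuncts $\iota_V\otimes GW$ and $GW\otimes\iota_V$. Comparing adjuncts gives $\rproj_{V,\one}=\id$ and
\begin{align}
\rproj_{V,X\otimes W}&=(\rproj_{V,X}\otimes W)\rproj_{V\otimes GX,W},\label{eq:rproj-mult}\\
\rproj_{V,W}&=(FV\otimes\kappa_W)\oplax_{V,GW}.\label{eq:rproj-oplax}
\end{align}

An adjunction $G\dashv F$ with unit $\eta$ and counit $\pi$ induces the lax monoidal structure
$$\lax_{V,U}=F(\pi_V\otimes\pi_U)\eta_{FV\otimes FU},\qquad\lax_0=\eta_\one,$$
and projection formula morphisms in the opposite direction,
$$\rproj'_{V,W}=F(\pi_V\otimes GW)\eta_{FV\otimes W},\qquad \lproj'_{W,V}=F(GW\otimes\pi_V)\eta_{W\otimes FV}.$$
Naturality of $\eta$ and the identity $\pi_{GX}G(\eta_X)=\id$ give
\begin{equation}\label{eq:eta-ids}
\lax_{GX,GY}(\eta_X\otimes\eta_Y)=\eta_{X\otimes Y},\qquad \rproj'_{\one,X}(\eta_\one\otimes X)=\eta_X.
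\end{equation}

If $\rproj$ and $\lproj$ are invertible, then $F$, with its canonical oplax structure, lifts to a braided oplax monoidal functor $\cZ(F)\colon\cZ(\cD)\to\cZ(\cC)$ of Drinfeld centers \cite{FLPa}. It sends an object $V$ with half-braiding $\gamma_U\colon V\otimes U\to U\otimes V$ to $FV$ with the half-braiding
\begin{equation}\label{eq:half-braiding}
\lproj_{W,V}F(\gamma_{GW})\rproj_{V,W}^{-1}\colon FV\otimes W\to W\otimes FV.
\end{equation}

\begin{theorem}[{\cite[Theorems A and B]{FLPb}}]\label{thm:FLP}
Let $F\dashv G\dashv F$ be adjunctions as above.
\begin{enumerate}[(1)]
\item If $\rproj$ and $\rproj'$ are mutually inverse, then the induced lax structure and the canonical oplax structure make $F$ Frobenius monoidal.
\item If $\lproj$ and $\lproj'$ are mutually inverse as well, then the same morphisms make $\cZ(F)$ braided Frobenius monoidal.
\end{enumerate}
\end{theorem}

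\subsection{Hopf algebras and Frobenius extensions}\label{sec:prelim-Hopf}

Let $\varphi\colon K\to H$ be a morphism of Hopf algebras over a commutative ring $\Bbbk$. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, $\varepsilon$, and $S$ for the structure maps. \emph{Antipodes are not assumed to be bijective unless we say so.} We omit $\varphi$ in products of elements of $K$ with elements of $H$. With $K^+=\ker\varepsilon_K$, we have the quotient coalgebras
$$\ov{H}=H/HK^+,\qquad \un{H}=H/K^+H,$$
with quotient maps $h\mapsto\ov h$ and $h\mapsto\un h$. The first is a left and the second a right $H$-module. An element of an $H$-module is \emph{invariant} if $H$ acts on it through $\varepsilon$.

Take $G=\Res_\varphi\colon\lMod H\to\lMod K$ and $F=\Ind_\varphi$. Then $F\one=\ov H$, and
$$\rproj_{V,W}\big(h\otimes_K(v\otimes w)\big)=(h_{(1)}\otimes_Kv)\otimes h_{(2)}w.$$
This map is always invertible, with
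\begin{equation}\label{eq:rproj-inv}
\rproj^{-1}_{V,W}\big((h\otimes_Kv)\otimes w\big)=h_{(1)}\otimes_K\big(v\otimes S(h_{(2)})w\big).
\end{equation}
If the antipodes are bijective, the same statement for the co-opposite Hopf algebras shows that $\lproj$ is invertible. In that case we identify $\cZ(\lMod H)$ with the category $\lYD H$ of Yetter--Drinfeld modules, and \eqref{eq:half-braiding} corresponds to the coaction
$$h\otimes_Kv\mapsto h_{(1)}v^{(-1)}S(h_{(3)})\otimes(h_{(2)}\otimes_Kv^{(0)}).$$

A \emph{Frobenius system} for $\varphi$ consists of a $K$-bimodule map $\tr\colon H\to K$, called a \emph{Frobenius morphism}, and an element $\sum_ix_i\otimes_Ky_i\in H\otimes_KH$ such that
\begin{equation}\label{eq:Frob-system}
\sum_i\tr(hx_i)y_i=h=\sum_ix_i\tr(y_ih)\qquad\text{for all }h\in H.
\end{equation}
It is classical, see \cite{CMZ}, that Frobenius systems correspond bijectively to adjunctions $G\dashv F$ by means of
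$$\eta_W(w)=\sum_ix_i\otimes_Ky_iw,\qquad\pi_V(h\otimes_Kv)=\tr(h)v.$$
If one exists, then \eqref{eq:Frob-system} shows that $H$ is finitely generated projective over $K$ on both sides. We call $\tr$ \emph{right colinear}, respectively \emph{left colinear}, if for all $h\in H$,
\begin{align}
\tr(h_{(1)})\otimes h_{(2)}&=\tr(h)_{(1)}\otimes\varphi(\tr(h)_{(2)}),\qquad\text{respectively}\label{eq:right-colin}\\
h_{(1)}\otimes\tr(h_{(2)})&=\varphi(\tr(h)_{(1)})\otimes\tr(h)_{(2)}.\label{eq:left-colin}
\end{align}
Following \cite{FLPc}, a Frobenius extension is \emph{central} if it has a Frobenius morphism with both properties.

\section{Two-sided adjoints of strong monoidal functors}\label{sec:cat}

Throughout this section, $G\colon\cC\to\cD$ is strong monoidal and $F\dashv G$ is a fixed adjunction. We make two standing assumptions:
\begin{itemize}
\item $\rproj$ is invertible;
\item there exists an adjunction $G\dashv F$.
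\end{itemize}
The second adjunction need not be related to the tensor products in any way. Our aim is to replace it by one to which Theorem~\ref{thm:FLP} applies. We put $A=F\one$.

\subsection{Non-degenerate integrals}

Call a morphism $\theta\colon X\to FGX$ \emph{universal} if $f\mapsto F(f)\theta$ is a bijection $\cD(GX,V)\to\cC(X,FV)$ for all $V\in\cD$. A natural transformation $\id_\cC\to FG$ is the unit of an adjunction $G\dashv F$ if and only if its components are universal. If $\theta$ is universal, then the universal morphisms $X\to FGX$ are precisely the $F(a)\theta$ with $a\in\Aut(GX)$.

\begin{definition}
An \emph{integral} is a morphism $u\colon\one\to A=FG\one$. It is \emph{non-degenerate} if it is universal.
\end{definition}

By the second standing assumption, non-degenerate integrals exist. They form a torsor under $\Aut_\cD(\one)$. To any integral $u$, we attach
$$c^u=\oplax_{\one,\one}u\colon\one\to A\otimes A,\qquad \eta^u_X=\rproj_{\one,X}^{-1}(u\otimes X)\colon X\to FGX.$$
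The morphisms $\eta^u_X$ are natural in $X$, and $\eta^u_\one=u$. This candidate for a unit is the one used in the construction of Wirthm\"uller isomorphisms \cite{FHM,Bal}. What has to be shown is that it is a unit without any descent hypothesis.

\begin{lemma}\label{lem:compare}
Let $u$ be an integral and $X,Y\in\cC$. The map $\Theta^{c^u}_{X,Y}$ of \eqref{eq:Theta} is bijective if and only if
$$\Xi_{X,Y}\colon\cD(GX,GY)\to\cC(X,FGY),\qquad f\mapsto F(f)\eta^u_X,$$
is bijective.
\end{lemma}
\begin{proof}
For $b\colon A\otimes X\to Y$, let $\hat b=G(b)(\iota_\one\otimes GX)$. This is the adjunct of $b\rproj_{\one,X}$, so $b\mapsto\hat b$ is a bijection $\cC(A\otimes X,Y)\to\cD(GX,GY)$. We claim that
$$\rproj_{\one,Y}F(\hat b)=(A\otimes b)(\oplax_{\one,\one}\otimes X)\rproj_{\one,X}.$$
Indeed, the adjunct of the left-hand side is $(\iota_\one\otimes GY)\hat b=\iota_\one\otimes\hat b$. That of the right-hand side is $(GA\otimes G(b))(\iota_\one\otimes\iota_\one\otimes GX)=\iota_\one\otimes\hat b$. Precomposing with $\eta^u_X$ gives
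$$\rproj_{\one,Y}\Xi_{X,Y}(\hat b)=\Theta^{c^u}_{X,Y}(b).$$
As $\rproj_{\one,Y}$ is invertible, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:unit}
Let $u$ be an integral.
\begin{enumerate}[(1)]
\item If $u$ is non-degenerate and $A$ has a left dual, then $c^u$ is a coevaluation.
\item If $c^u$ is a coevaluation, then $\eta^u$ is the unit of an adjunction $G\dashv F$. In particular, $u$ is non-degenerate. This adjunction satisfies $\rproj'=\rproj^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $u$ is universal, $\Xi_{\one,Y}$ is bijective for all $Y$. By Lemma~\ref{lem:compare}, the pair $(A,c^u)$ represents the functor $Y\mapsto\cC(\one,A\otimes Y)$. A left dual $A^*$ with coevaluation $c\colon\one\to A\otimes A^*$ represents the same functor. Hence $c^u=(A\otimes j)c$ for an isomorphism $j\colon A^*\to A$, and $c^u$ is a coevaluation.

(2) Let $\theta$ be the unit of some adjunction $G\dashv F$, and fix $X\in\cC$. There is a unique $a\in\End(GX)$ with $\eta^u_X=F(a)\theta_X$. By Lemma~\ref{lem:compare}, the map $\Xi_{X,X}\colon f\mapsto F(fa)\theta_X$ is bijective. As $\theta_X$ is universal, $f\mapsto fa$ is a bijection of $\End(GX)$. Choose $a'$ with $a'a=\id$. Then $(aa')a=a$, and injectivity gives $aa'=\id$. So $a$ is invertible and $\eta^u_X$ is universal.

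Let $\pi$ be the counit belonging to $\eta^u$. Equation \eqref{eq:rproj-mult} with $V=\one$ shows that
$$\rproj_{GX,W}\eta^u_{X\otimes W}=\eta^u_X\otimes W.$$
Using naturality of $\rproj$ and then this identity for $X=FV$, we find
\begin{align*}
\rproj_{V,W}\rproj'_{V,W}&=(F(\pi_V)\otimes W)\rproj_{GFV,W}\eta^u_{FV\otimes W}\\
&=\big(F(\pi_V)\eta^u_{FV}\big)\otimes W=\id.\qedhere
\end{align*}
\end{proof}

\subsection{Existence and uniqueness of Frobenius monoidal structures}

\begin{theorem}\label{thm:cat}
Under the standing assumptions, the following are equivalent:
\begin{enumerate}[(i)]
\item $A=F\one$ has a left dual.
\item There is an adjunction $G\dashv F$ with $\rproj'=\rproj^{-1}$.
\item The canonical oplax structure of $F$ is part of a Frobenius monoidal structure.
\item $F$ admits a Frobenius monoidal structure.
\end{enumerate}
If they hold, then the units of the adjunctions in (ii) are exactly the $\eta^u$ with $u$ non-degenerate. Moreover, $(\lax,\lax_0)\mapsto\lax_0$ is a bijection from the structures in (iii) to the non-degenerate integrals.
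\end{theorem}
\begin{proof}
Proposition~\ref{prop:unit} gives (i)$\Rightarrow$(ii), and Theorem~\ref{thm:FLP}(1) gives (ii)$\Rightarrow$(iii). Clearly (iii) implies (iv), and (iv) implies that $A$ is self-dual.

Now assume these conditions. By Proposition~\ref{prop:unit}, each non-degenerate $u$ gives an adjunction as in (ii) with unit $\eta^u$, and hence a structure as in (iii) with $\lax_0=u$. Conversely, if $\eta$ is the unit of an adjunction as in (ii), then $\eta=\eta^{u}$ for $u=\eta_\one$ by the second identity in \eqref{eq:eta-ids}.

Finally, let $(\lax,u)$ be any structure as in (iii). Then $c^u$ is a coevaluation, so $u$ is non-degenerate by Proposition~\ref{prop:unit}(2). We must show that $u$ determines $\lax$. It determines the evaluation $e=\oplax_0\lax_{\one,\one}$ of $c^u$. Composing \eqref{eq:F2} for $Y=U=\one$ with $FV\otimes\oplax_0$ gives
$$\lax_{V,\one}=(FV\otimes e)(\oplax_{V,\one}\otimes A).$$
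By \eqref{eq:F1} for $Y=\one$, all composites $\oplax_{V,U}\lax_{V,U}$ are therefore determined by $u$. By \eqref{eq:rproj-oplax}, $\oplax_{V,GW}$ is a split monomorphism, so $\lax_{V,GW}$ is determined for all $W\in\cC$. Let $\pi$ be the counit belonging to $\eta^u$. Then $F(\pi_U)\eta^u_{FU}=\id$, and naturality yields
$$\lax_{V,U}=F(V\otimes\pi_U)\lax_{V,GFU}(FV\otimes\eta^u_{FU}).$$
So $u$ determines $\lax_{V,U}$ for all $V$ and $U$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\cC$ be rigid and $\cD$ any monoidal category. Every two-sided adjoint of a strong monoidal functor $\cC\to\cD$ is Frobenius monoidal.
\end{corollary}
\begin{proof}
By \eqref{eq:rproj-mult}, $\rproj$ makes $F$ an oplax $\cC$-module functor. Over a rigid category, lax and oplax module functors are strong \cite[Lemma~2.10]{DSS}. So $\rproj$ is invertible, and Theorem~\ref{thm:cat}(i) holds.
\end{proof}

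For tensor categories, Corollary~\ref{cor:rigid} is close to Shimizu's comparison of the two adjoints through the relative modular object \cite[Section~4]{Shi}. The module categories in Section~\ref{sec:main} are not rigid, and there we need the general form of Theorem~\ref{thm:cat}.

\subsection{The obstruction on Drinfeld centers}\label{sec:centers}

In this subsection, we assume in addition that $A$ has a left dual, that $\lproj$ is invertible, and that
\begin{equation}\label{eq:scalars}
z\otimes V=V\otimes z\qquad\text{for all }z\in\End_\cD(\one),\ V\in\cD.
\end{equation}
The last condition holds if $\cD$ is a $\Bbbk$-linear monoidal category with $\End_\cD(\one)=\Bbbk$.

By Theorem~\ref{thm:cat}, $A$ is self-dual, so the theorem also applies after reversing both tensor products. Fix a non-degenerate integral $u$. We then have two units of adjunctions $G\dashv F$, namely $\eta^u$ and
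$$\zeta^u_X=\lproj_{X,\one}^{-1}(X\otimes u).$$
The adjunction with unit $\zeta^u$ satisfies $\lproj'=\lproj^{-1}$. By universality, there is a unique natural automorphism $\bg$ of $G$ with
\begin{equation}\label{eq:def-g}
\eta^u_X=F(\bg_X)\zeta^u_X\qquad\text{for all }X\in\cC.
\end{equation}

\begin{lemma}\label{lem:g}
The automorphism $\bg$ is monoidal and does not depend on $u$. It is the identity if and only if $u$ is a morphism $\one\to\cZ(F)(\one)$ in $\cZ(\cC)$.
\end{lemma}
\begin{proof}
The lax structures induced by $\eta^u$ and $\zeta^u$ both satisfy Theorem~\ref{thm:cat}(iii), and both have $\lax_0=u$. So they coincide. Applying the first identity in \eqref{eq:eta-ids} to both adjunctions, we get
\begin{align*}
F(\bg_{X\otimes Y})\zeta^u_{X\otimes Y}&=\lax_{GX,GY}(\eta^u_X\otimes\eta^u_Y)\\
&=F(\bg_X\otimes\bg_Y)\lax_{GX,GY}(\zeta^u_X\otimes\zeta^u_Y)=F(\bg_X\otimes\bg_Y)\zeta^u_{X\otimes Y}.
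\end{align*}
Hence $\bg_{X\otimes Y}=\bg_X\otimes\bg_Y$. Also $\bg_\one=\id$, because $\eta^u_\one=u=\zeta^u_\one$.

Replacing $u$ by $F(z)u$, for $z\in\Aut_\cD(\one)$, postcomposes $\eta^u_X$ with $F(z\otimes GX)$ and $\zeta^u_X$ with $F(GX\otimes z)$. These two automorphisms agree by \eqref{eq:scalars}, and they commute with $F(\bg_X)$. So $\bg$ is unchanged.

By \eqref{eq:half-braiding}, $u$ is a morphism in $\cZ(\cC)$ if and only if $\lproj_{X,\one}\rproj_{\one,X}^{-1}(u\otimes X)=X\otimes u$ for all $X$. This says that $\eta^u=\zeta^u$.
\end{proof}

For perfect functors between finite tensor categories, condition (ii) of the next proposition is characterized in several other ways in \cite[Theorem~A]{JY}.

\begin{proposition}\label{prop:center}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\bg=\id$.
\item There is an adjunction $G\dashv F$ with $\rproj'=\rproj^{-1}$ and $\lproj'=\lproj^{-1}$.
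\item The canonical oplax structure of $\cZ(F)$ is part of a braided Frobenius monoidal structure.
\item $\cZ(F)$ admits a lax monoidal structure.
\end{enumerate}
\end{proposition}
\begin{proof}
If (i) holds, the adjunction with unit $\eta^u=\zeta^u$ satisfies (ii). Theorem~\ref{thm:FLP}(2) gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear.

Let $(m,m_0)$ be a lax monoidal structure on $\cZ(F)$. As $u$ is universal, there are $z,z'\in\End_\cD(\one)$ such that $m_0=F(z)u$ and $m_{\one,\one}(u\otimes u)=F(z')u$ in $\cC$. By \eqref{eq:scalars}, $z$ is a morphism in $\cZ(\cD)$. The unit axiom and naturality of $m$ therefore give
$$u=m_{\one,\one}(F(z)u\otimes u)=F(z)m_{\one,\one}(u\otimes u)=F(zz')u.$$
Thus $zz'=\id$, and $z$ is invertible because $\End_\cD(\one)$ is commutative. So $m_0$ is a non-degenerate integral which is a morphism in $\cZ(\cC)$. Lemma~\ref{lem:g}, applied to $m_0$, gives (i).
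\end{proof}

\section{Monoidal structures on induction functors}\label{sec:main}

We return to a morphism $\varphi\colon K\to H$ of Hopf algebras and to the notation of Section~\ref{sec:prelim-Hopf}.

\subsection{Frobenius extensions give Frobenius monoidal functors}

\begin{theorem}\label{thm:Hopf}
Let $\varphi\colon K\to H$ be a Frobenius extension of Hopf algebras over a commutative ring $\Bbbk$.
\begin{enumerate}[(1)]
\item There is a right colinear Frobenius morphism $\tr\colon H\to K$, unique up to a factor in $\Bbbk^\times$. There is an element $\Lambda\in H$ such that $\ov\Lambda$ is invariant and $(\tr,\Lambda_{(1)}\otimes_KS(\Lambda_{(2)}))$ is a Frobenius system.
\item The functor $\Ind_\varphi$ is Frobenius monoidal with its canonical oplax structure, $\lax_0(1)=\ov\Lambda$, and
$$\lax_{V,U}\big((h\otimes_Kv)\otimes(h'\otimes_Kv')\big)=h_{(1)}\otimes_K\big(v\otimes\tr(S(h_{(2)})h')v'\big).$$
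\item The only lax structures that form a Frobenius monoidal structure with the canonical oplax structure are $(s^{-1}\lax,s\lax_0)$ for $s\in\Bbbk^\times$.
\end{enumerate}
\end{theorem}
\begin{proof}
The standing assumptions of Section~\ref{sec:cat} hold by \eqref{eq:rproj-inv}. As $H$ is a finitely generated projective right $K$-module, $A=H\otimes_K\Bbbk$ is a finitely generated projective $\Bbbk$-module. Hence it has the left dual $\Hom_\Bbbk(A,\Bbbk)$ in $\lMod H$, with action $(h\nu)(a)=\nu(S(h)a)$. This does not use an inverse of $S$. So all conditions of Theorem~\ref{thm:cat} hold, and $\Aut_\cD(\one)=\Bbbk^\times$.

Consider any adjunction $G\dashv F$, with counit $\pi$ and Frobenius morphism $\tr$. The definition of $\rproj'$ gives $\pi_{V\otimes GW}G(\rproj'_{V,W})=\pi_V\otimes GW$. Therefore $\rproj'\rproj=\id$ if and only if
$$(\pi_V\otimes GW)G(\rproj_{V,W})=\pi_{V\otimes GW}$$
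for all $V,W$. On $h\otimes_K(v\otimes w)$, this reads
$$\tr(h_{(1)})v\otimes h_{(2)}w=\tr(h)_{(1)}v\otimes\varphi(\tr(h)_{(2)})w,$$
which for all $V,W$ is equivalent to \eqref{eq:right-colin}, as was observed in \cite{FLPb}. By Theorem~\ref{thm:cat}, right colinear Frobenius morphisms thus exist and correspond to the non-degenerate integrals $u$. Choose $\Lambda\in H$ with $u(1)=\ov\Lambda$. By \eqref{eq:rproj-inv}, $\eta^u_W(w)=\Lambda_{(1)}\otimes_KS(\Lambda_{(2)})w$. This proves (1).

The induced lax structure is $\lax_{V,U}=F(V\otimes\pi_U)\rproj'_{V,FU}$. Since $\rproj'=\rproj^{-1}$, it is given by the formula in (2). Parts (2) and (3) now follow from Theorems~\ref{thm:FLP}(1) and~\ref{thm:cat}.
\end{proof}

For $\tr$ as in the theorem, $\lambda(\ov h)=\varepsilon(\tr(h))$ defines a functional on $\ov H$. Applying $\varepsilon\otimes\id$ to \eqref{eq:right-colin} gives
\begin{equation}\label{eq:tr-lambda}
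\varphi(\tr(h))=\lambda(\ov{h_{(1)}})h_{(2)}.
\end{equation}
This is the form of the Frobenius morphisms in \cite{Sch,FMS}.

\medskip
\emph{From now on, $\Bbbk$ is a field.} An inclusion $K\subset H$ is of \emph{right integral type} \cite[Definition~1.10]{FMS} if there are a non-zero functional $\lambda$ on $\ov H$, an element $\Gamma\in H$, and an algebra map $\chi\colon K\to\Bbbk$ such that, for all $h\in H$ and $k\in K$,
$$\lambda(\ov{h_{(1)}})\ov{h_{(2)}}=\lambda(\ov h)\ov1,\qquad\lambda(\ov{\Gamma h})=\varepsilon(h),\qquad\lambda(\ov{kh})=\chi(k)\lambda(\ov h).$$

\begin{corollary}\label{cor:integral-type}
Every Frobenius extension $K\subset H$ of Hopf algebras is of right integral type.
\end{corollary}
\begin{proof}
The first identity is the image of \eqref{eq:tr-lambda} in $\ov H$. Applying $\varepsilon$ to $h=\Lambda_{(1)}\tr(S(\Lambda_{(2)})h)$ gives the second with $\Gamma=S(\Lambda)$, and shows that $\lambda\neq0$. The third holds with $\chi=\varepsilon$, since $\tr$ is left $K$-linear.
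\end{proof}

A different source of such functionals is Skryabin's theorem that finite-dimensional coideal subalgebras of weakly finite Hopf algebras are Frobenius algebras \cite{Skr}. We do not use it.

\subsection{Lax monoidal induction forces the Frobenius property}

For the converse, we adapt the Hopf module argument of Larson and Sweedler \cite{LS}. We cannot assume that $H$ is finitely generated or flat over $K$, since both are part of the conclusion.

Let $H^\vee$ be the space of right $K$-linear maps $H\to K$. For $f\in H^\vee$, $x\in H$, and $\mu\in H^*$, put
\begin{gather*}
\tilde f(\ov h)=f(h_{(1)})S(h_{(2)})\in H,\qquad (f\cdot x)(h)=f(xh),\\
(\mu\rightharpoonup f)(h)=f(h_{(1)})_{(1)}\,\mu\big(f(h_{(1)})_{(2)}S(h_{(2)})\big).
\end{gather*}
Replacing $h$ by $hk$, for $k\in K$, and using the antipode axiom for $k$ shows that $\tilde f\colon\ov H\to H$ is well defined and that $\mu\rightharpoonup f\in H^\vee$. Clearly $f\cdot x\in H^\vee$. The antipode induces a linear map
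$$\sigma\colon\ov H\to\un H,\qquad\ov h\mapsto\un{S(h)}.$$

\begin{lemma}\label{lem:identities}
For $f\in H^\vee$, $h,x\in H$, and $\mu\in H^*$, we have:
\begin{enumerate}[(a)]
\item $\varphi(f(h))=\tilde f(\ov{h_{(1)}})h_{(2)}$,
\item $\widetilde{f\cdot x}(\ov h)=\tilde f(x_{(1)}\ov h)x_{(2)}$,
\item $\widetilde{\mu\rightharpoonup f}(\ov h)=(\id\otimes\mu)\Delta(\tilde f(\ov h))$,
\item $\un{\tilde f(\ov h)_{(1)}}\otimes\tilde f(\ov h)_{(2)}=\sigma(\ov{h_{(2)}})\otimes\tilde f(\ov{h_{(1)}})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from $S(y_{(1)})y_{(2)}=\varepsilon(y)1$. For the others, note that
$$\Delta(\tilde f(\ov h))=f(h_{(1)})_{(1)}S(h_{(3)})\otimes f(h_{(1)})_{(2)}S(h_{(2)}).$$
Applying $\id\otimes\mu$ gives (c). Projecting the first factor to $\un H$, where $\un{ky}=\varepsilon(k)\un y$ for $k\in K$, gives (d).
\end{proof}

\begin{lemma}\label{lem:ideal}
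Let $J$ be a right ideal of a Hopf algebra $B$ with $\Delta(J)\subset J\otimes B$ and $\varepsilon(J)\neq0$. Then $1\in J$.
\end{lemma}
\begin{proof}
For $d\in J$, we have $\varepsilon(d)1=d_{(1)}S(d_{(2)})\in J$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that there are
\begin{enumerate}[(a)]
\item a right $K$-linear map $\tau\colon H\to K$ and $\Lambda\in H$ with $\ov\Lambda$ invariant and $\varepsilon(\tau(\Lambda))\neq0$;
\item a left $K$-linear map $\tau'\colon H\to K$ and $\Lambda'\in H$ with $\un{\Lambda'}$ invariant and $\varepsilon(\tau'(\Lambda'))\neq0$.
\end{enumerate}
Then $\varphi$ is a Frobenius extension.
\end{proposition}
\begin{proof}
Reversing both the products and the coproducts of $K$ and $H$ gives Hopf algebras with the same antipodes. This exchanges $\ov H$ with $\un H$ and hypothesis (a) with hypothesis (b). So every consequence of the hypotheses has a mirror image, which also holds.

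\smallskip
\emph{Step 1: $\ov H$ is finite-dimensional and $\sigma$ is bijective.} Put $t=\ov\Lambda$ and define
$$\Phi\colon H^\vee\to H,\qquad\Phi(f)=\tilde f(t)=f(\Lambda_{(1)})S(\Lambda_{(2)}).$$
As $t$ is invariant, Lemma~\ref{lem:identities}(b) gives $\Phi(f\cdot x)=\Phi(f)x$. So the image of $\Phi$ is a right ideal. It is a right coideal by Lemma~\ref{lem:identities}(c), and $\varepsilon(\Phi(\tau))=\varepsilon(\tau(\Lambda))\neq0$. By Lemma~\ref{lem:ideal}, we can fix $f_0\in H^\vee$ with $\Phi(f_0)=1$. Then
\begin{equation}\label{eq:first-Frob}
x=\Phi(f_0\cdot x)=f_0(x\Lambda_{(1)})S(\Lambda_{(2)})\qquad\text{for all }x\in H.
\end{equation}
Let $T\subset\ov H$ be the finite-dimensional space of all $(\nu\otimes\id)\Delta(t)$ with $\nu\in\ov H^*$. By \eqref{eq:first-Frob},
$$\un x=\varepsilon\big(f_0(x\Lambda_{(1)})\big)\,\sigma(\ov{\Lambda_{(2)}}).$$
Since $\ov h\mapsto\varepsilon(f_0(xh))$ is a well-defined functional on $\ov H$, this shows that $\sigma(T)=\un H$. The mirror statement says in particular that $S$ induces a surjection $\un H\to\ov H$. Hence
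$$\dim\ov H\leq\dim\un H\leq\dim T<\infty.$$
It follows that $T=\ov H$ and that $\sigma$ is bijective.

\smallskip
\emph{Step 2: if $\Phi(f)=s1$ with $s\in\Bbbk$, then $\tilde f$ takes values in $\Bbbk1$, and $\tilde f=0$ if $s=0$.} Write $\Delta(t)=\sum_ib_i\otimes b_i'$ for a basis $(b_i)$ of $\ov H$. The $b_i'$ span $T=\ov H$, so the $\sigma(b_i')$ form a basis of $\un H$. Lemma~\ref{lem:identities}(d) for $\ov h=t$ reads
$$s\,\un1\otimes1=\sum_i\sigma(b_i')\otimes\tilde f(b_i).$$
The claim follows by comparing coefficients. In particular, by Lemma~\ref{lem:identities}(a), there is $\lambda\in\ov H^*$ with
\begin{equation}\label{eq:f0}
\varphi(f_0(h))=\lambda(\ov{h_{(1)}})h_{(2)}\qquad\text{for all }h\in H.
\end{equation}

\smallskip
\emph{Step 3: $\Phi$ is injective.} The space $J=\varphi(f_0(H))$ is a right ideal of the Hopf algebra $B=\varphi(K)$. By \eqref{eq:f0},
$$\Delta(J)\subset(J\otimes H)\cap(B\otimes B)=J\otimes B.$$
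Moreover, $\varepsilon(f_0(\Lambda))=\varepsilon(\Phi(f_0))=1$. By Lemma~\ref{lem:ideal}, there is $y\in H$ such that $p=f_0(y)$ satisfies $\varphi(p)=1$. For $k\in\ker\varphi$, we have $pk=f_0(y\varphi(k))=0$. The mirror statement provides $q\in K$ with $\varphi(q)=1$ and $(\ker\varphi)q=0$.

Now let $\Phi(f)=0$. By Step 2 and Lemma~\ref{lem:identities}(a), $f$ takes values in $\ker\varphi$. Hence $f(h)=f(h\varphi(q))=f(h)q=0$ for all $h\in H$.

\smallskip
\emph{Step 4: $f_0$ and $e=\Lambda_{(1)}\otimes_KS(\Lambda_{(2)})$ form a Frobenius system.} For $k\in K$, the elements $h\mapsto f_0(kh)$ and $h\mapsto kf_0(h)$ of $H^\vee$ are both sent to $\varphi(k)$ by $\Phi$. By Step 3, $f_0$ is a bimodule map.

The isomorphism $\rproj_{\one,H}\colon H\otimes_KH\to\ov H\otimes H$ is left $H$-linear, commutes with right multiplication on the last factor, and sends $e$ to $t\otimes1$. As $h(t\otimes1)=t\otimes h$, we get $he=eh$ for all $h\in H$. We apply $x\otimes_Ky\mapsto xf_0(y)$ to this equation and use \eqref{eq:f0}:
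$$\Lambda_{(1)}f_0(S(\Lambda_{(2)})h)=h\Lambda_{(1)}f_0(S(\Lambda_{(2)}))=h\Lambda_{(1)}S(\Lambda_{(2)})\lambda\big(\ov{S(\Lambda_{(3)})}\big)=sh,$$
where $s=\lambda(\ov{S(\Lambda)})$. Applying the bimodule map $f_0$ gives
$$sf_0(h)=f_0(\Lambda_{(1)})f_0(S(\Lambda_{(2)})h)=f_0(\Phi(f_0)h)=f_0(h).$$
As $f_0\neq0$, we have $s=1$. Together with \eqref{eq:first-Frob}, this proves \eqref{eq:Frob-system}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\varphi\colon K\to H$ be a morphism of Hopf algebras over a field. If the functor $\Ind_\varphi\colon\lMod K\to\lMod H$ admits a lax monoidal structure, then $\varphi$ is a Frobenius extension.
\end{theorem}
\begin{proof}
Let $(m,m_0)$ be a lax monoidal structure on $F=\Ind_\varphi$. We construct the data of Proposition~\ref{prop:criterion}.

Choose $\Lambda\in H$ with $m_0(1)=\ov\Lambda$, so that $\ov\Lambda$ is invariant. The element $t'=\sigma(\ov\Lambda)=\un{S(\Lambda)}$ satisfies $t'S(h)=\sigma(h\ov\Lambda)=\varepsilon(h)t'$. Therefore $t'h=t'S(h_{(1)})h_{(2)}=\varepsilon(h)t'$, and $t'$ is invariant too.

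Next, consider the well-defined map
$$\beta\colon F(K\otimes K)\to K,\qquad h\otimes_K(l\otimes l')\mapsto\varepsilon(h)S(l)l'.$$
Identify $FK$ with $H$ and put $\langle x,y\rangle=\beta(m_{K,K}(x\otimes y))$ for $x,y\in H$. As $m_{K,K}$ is $H$-linear, $\langle h_{(1)}x,h_{(2)}y\rangle=\varepsilon(h)\langle x,y\rangle$. Setting $\tau(y)=\langle1,y\rangle$, we obtain
$$\langle x,y\rangle=\langle x_{(1)},x_{(2)}S(x_{(3)})y\rangle=\tau(S(x)y).$$
Naturality of $m$ with respect to right multiplications on $K$ gives $\langle xk,yk'\rangle=S(k)\langle x,y\rangle k'$ for $k,k'\in K$. So $\tau$ is right $K$-linear and $\tau(S(k)y)=S(k)\tau(y)$. It is also left $K$-linear, because
$$k\tau(y)=k_{(1)}\tau\big(S(k_{(2)})k_{(3)}y\big)=k_{(1)}S(k_{(2)})\tau(k_{(3)}y)=\tau(ky).$$

Finally, $\varepsilon\beta=\oplax_0F(\varepsilon\otimes\varepsilon)$, so naturality of $m$ with respect to $\varepsilon\colon K\to\one$ yields
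$$\varepsilon(\tau(S(x)y))=\oplax_0m_{\one,\one}(\ov x\otimes\ov y).$$
The unit axioms give $m_{\one,\one}(\ov1\otimes\ov\Lambda)=\ov1=m_{\one,\one}(\ov\Lambda\otimes\ov1)$. Hence $\varepsilon(\tau(\Lambda))=1=\varepsilon(\tau(S(\Lambda)))$. Proposition~\ref{prop:criterion} now applies with $\tau'=\tau$ and $\Lambda'=S(\Lambda)$.
\end{proof}

Theorems~\ref{thm:Hopf} and~\ref{thm:converse} together prove Theorem~\ref{thm:A}.

\subsection{Yetter--Drinfeld modules and the relative grouplike element}

\begin{theorem}\label{thm:YD}
Let $\varphi\colon K\to H$ be a Frobenius extension of Hopf algebras with bijective antipodes. Let $\tr$ and $\Lambda$ be as in Theorem~\ref{thm:Hopf}. There is a unique $g_\varphi\in H$ such that
\begin{equation}\label{eq:g-phi}
h_{(1)}\otimes\tr(h_{(2)})=g_\varphi\,\varphi(\tr(h)_{(1)})\otimes\tr(h)_{(2)}\qquad\text{for all }h\in H.
\end{equation}
It depends only on $\varphi$, is grouplike, commutes with $\varphi(K)$, and is given by
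$$g_\varphi=\Lambda_{(1)}\,\varepsilon(\tr(\Lambda_{(2)}))\,S(\Lambda_{(3)}).$$
Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $g_\varphi=1$.
\item $\varphi$ is a central Frobenius extension.
\item The canonical oplax structure of $\cZ(\Ind_\varphi)$ is part of a braided Frobenius monoidal structure.
\item $\cZ(\Ind_\varphi)$ admits a lax monoidal structure.
\item There is a non-zero morphism $\one\to\cZ(\Ind_\varphi)(\one)$ in $\lYD H$.
\end{enumerate}
\end{theorem}
\begin{proof}
The assumptions of Section~\ref{sec:centers} are satisfied. Let $u$ be the non-degenerate integral with $u(1)=\ov\Lambda$. The natural automorphism $\bg$ of $\Res_\varphi$ is the action of the invertible element $g=\bg_H(1)$, which commutes with $\varphi(K)$. It is grouplike because $\bg$ is monoidal (Lemma~\ref{lem:g}).

Let $\pi$ be the counit belonging to $\eta^u$. By \eqref{eq:def-g},
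$$F(\pi_V\bg_{FV})\zeta^u_{FV}=F(\pi_V)\eta^u_{FV}=\id.$$
So $\pi_V\bg_{FV}$ is the counit belonging to $\zeta^u$, and its Frobenius morphism is $h\mapsto\tr(gh)$. This adjunction satisfies $\lproj'=\lproj^{-1}$. By the computation in the proof of Theorem~\ref{thm:Hopf}, with the tensor factors exchanged, its Frobenius morphism is left colinear:
$$h_{(1)}\otimes\tr(gh_{(2)})=\varphi(\tr(gh)_{(1)})\otimes\tr(gh)_{(2)}.$$
Replacing $h$ by $g^{-1}h$ and multiplying the first factor by $g$ gives \eqref{eq:g-phi} with $g_\varphi=g$.

Conversely, \eqref{eq:g-phi} implies that $h_{(1)}\varepsilon(\tr(h_{(2)}))=g_\varphi\tr(h)$. As $\tr(\Lambda_{(1)})S(\Lambda_{(2)})=1$, the formula for $g_\varphi$ follows, and with it uniqueness. Since $\tr$ is unique up to a scalar, $g_\varphi$ depends only on $\varphi$. For the same reason, $\varphi$ is central if and only if $\tr$ satisfies \eqref{eq:left-colin}, that is, if and only if $g_\varphi=1$.

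Conditions (i), (iii), and (iv) are equivalent by Proposition~\ref{prop:center}. Finally, $\Hom_H(\one,\ov H)=\Bbbk u$ because $u$ is universal. So (i) and (v) are equivalent by Lemma~\ref{lem:g}.
\end{proof}

For $K=\Bbbk$, the map $\tr$ is a right integral on $H$, and \eqref{eq:g-phi} is the usual definition of the distinguished grouplike element of $H$.

\section{Applications and examples}\label{sec:examples}

\subsection{Co-Frobenius and cosemisimple Hopf algebras}

A Hopf algebra $K$ is \emph{co-Frobenius} if there is a non-zero $\psi\in K^*$ with $\psi(k_{(1)})k_{(2)}=\psi(k)1$ for all $k\in K$. We use the following facts from \cite[Chapter~5]{DNR}. The antipode of such a Hopf algebra is bijective. The functional $\psi$ is unique up to a scalar, and its kernel contains no non-zero one-sided ideal. There is a unique grouplike element $a_K$, the \emph{distinguished} one, with $k_{(1)}\psi(k_{(2)})=\psi(k)a_K$ for all $k$. Finite-dimensional and cosemisimple Hopf algebras are co-Frobenius.

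\begin{corollary}\label{cor:coFrob}
In Theorem~\ref{thm:YD}, suppose that $K$ is co-Frobenius. Then $H$ is co-Frobenius and $a_H=g_\varphi\,\varphi(a_K)$. Hence $\cZ(\Ind_\varphi)$ is braided Frobenius monoidal if $\varphi(a_K)=a_H$, and has no lax monoidal structure otherwise.
\end{corollary}
\begin{proof}
The image of $\tr$ is a non-zero ideal of $K$, so $\psi_H=\psi\circ\tr$ is non-zero. Applying $\psi\otimes\id$ to \eqref{eq:right-colin} and $\id\otimes\psi$ to \eqref{eq:g-phi} gives
$$\psi_H(h_{(1)})h_{(2)}=\psi_H(h)1,\qquad h_{(1)}\psi_H(h_{(2)})=\psi_H(h)\,g_\varphi\,\varphi(a_K).$$
The last statement follows from Theorem~\ref{thm:YD}.
\end{proof}

In the cosemisimple case, the Frobenius property need not be assumed. For finite extensions of Hopf algebras of Kac type or of compact Hopf algebras, relative integrals were constructed in \cite[Proposition~3.13]{BFG}.

\begin{corollary}\label{cor:coss}
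Let $K$ be a Hopf subalgebra of a cosemisimple Hopf algebra $H$, and suppose that $H$ is finitely generated as a right $K$-module. Then $K\subset H$ is a central Frobenius extension. In particular, induction $\lYD K\to\lYD H$ is a braided Frobenius monoidal functor.
\end{corollary}
\begin{proof}
Both Hopf algebras are cosemisimple, so their antipodes are bijective. A cosemisimple Hopf algebra is faithfully flat over every Hopf subalgebra \cite[Theorem~2.1]{Chi}. For a bijective antipode, faithful flatness implies projectivity \cite[Theorem~2.1]{MW}. So $H$ is a finitely generated projective right $K$-module, and $\ov H$ is finite-dimensional.

We use the splitting from \cite{Chi}. Write $H=K\oplus C$, where $C$ is the sum of the simple subcoalgebras not contained in $K$. Let $X$ be a finite-dimensional $C$-comodule, and let $Y,Z$ be finite-dimensional $K$-comodules. By duality, a colinear map $X\otimes Y\to Z$ or $Y\otimes X\to Z$ corresponds to a colinear map from $X$ to a $K$-comodule, so it is zero. Thus $X\otimes Y$ and $Y\otimes X$ are $C$-comodules, which means that $CK+KC\subset C$. The projection $E\colon H\to K$ along $C$ is therefore a $K$-bimodule map. It is colinear on both sides, since $K$ and $C$ are subcoalgebras. It remains to show that $E$ is a Frobenius morphism.

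The space $\Hom_\Bbbk(\ov H,H)=\ov H^*\otimes H$ is a right Hopf module over $H$, with coaction $\id\otimes\Delta$ and action $(\phi\cdot x)(\ov h)=\phi(x_{(1)}\ov h)x_{(2)}$. By Lemma~\ref{lem:identities}(a)--(c), $f\mapsto\tilde f$ identifies $H^\vee$ with a Hopf submodule. An element $f$ is coinvariant exactly when $\tilde f$ takes values in $\Bbbk1$. This holds for $E$. Conversely, for such an $f$, Lemma~\ref{lem:identities}(a) shows that $f(C)\subset C\cap K=0$ and that $f$ is multiplication by the scalar $\tilde f(\ov1)$ on $K$. So the space of coinvariants is $\Bbbk E$.

By the fundamental theorem of Hopf modules \cite[Theorem~1.9.4]{Mon}, $x\mapsto E\cdot x$ is a bijection $H\to H^\vee$. A dual basis of the right $K$-module $H$ therefore has the form $(x_i,E\cdot y_i)$, that is, $h=\sum_ix_iE(y_ih)$ for all $h$. For $h'=\sum_iE(hx_i)y_i$, it follows that $E\cdot h'=E\cdot h$, so $h'=h$. This proves \eqref{eq:Frob-system}.
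\end{proof}

\subsection{Quantized function algebras and enveloping algebras}\label{sec:quantum}

Let $\mathsf G$ be a connected, simply connected, semisimple complex algebraic group with Lie algebra $\mathfrak g\neq0$. Let $\epsilon$ be a root of unity of odd order $\ell>1$, with $\ell$ prime to $3$ if a factor of type $G_2$ occurs.

\begin{example}
The quantized coordinate algebra $\cO_\epsilon(\mathsf G)$ is a Frobenius extension of its central Hopf subalgebra $\cO(\mathsf G)$ \cite{BGS}. Its simple comodules are classified by their highest weights and have Weyl-invariant characters. So its only one-dimensional comodule is the trivial one, and its only grouplike element is $1$. By Theorem~\ref{thm:YD}, induction
$$\lYD{\cO(\mathsf G)}\to\lYD{\cO_\epsilon(\mathsf G)}$$
is braided Frobenius monoidal. No integral has to be computed to see this.
\end{example}

\begin{example}
Let $Z_0$ be the large central Hopf subalgebra of the De Concini--Kac--Procesi algebra $U_\epsilon(\mathfrak g)$. By \cite[Section~5.2]{FLPc}, $Z_0\subset U_\epsilon(\mathfrak g)$ is a Frobenius extension which is not central, so that Theorem~\ref{thm:FLP}(2) does not apply. Theorem~\ref{thm:YD} shows that no other construction can succeed: the functor $\cZ(\Ind_\varphi)$, for this inclusion $\varphi$, has no lax monoidal structure. By condition (v), the image of the tensor unit does not even admit a unital algebra structure in the category of Yetter--Drinfeld modules.
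\end{example}

\subsection{Counterexamples for bialgebras}\label{sec:bialgebras}

Although Theorem~\ref{thm:A} does not need the antipodes to be bijective, each direction needs them to exist. The first example also shows that the projection formula cannot be dropped from Theorem~\ref{thm:B}.

\begin{example}
Consider the multiplicative submonoids $N=\{1,0\}\subset M=\{1,-1,0\}$ of $\mathbb Z$ and the restriction map $\varphi\colon\Bbbk^M\to\Bbbk^N$ of function bialgebras. Modules are graded vector spaces. Both adjoints of $\Res_\varphi$ equal the functor $F$ which discards the component of degree $-1$, and $F\one=\one$.

Suppose that $F$ has a Frobenius monoidal structure. Let $P$ and $Y$ be one-dimensional of degrees $0$ and $-1$. Then $P\otimes Y\cong P\cong Y\otimes P$ and $FY=0$. By \eqref{eq:F1} for the triple $(P,Y,P)$ and naturality, one of the maps $\lax_{P,P}$ and $\oplax_{P,P}$ between one-dimensional spaces is zero. However, \eqref{eq:F1} for $(P,\one,P)$ gives
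$$\oplax_{P,P}\lax_{P,P}=(\lax_{P,\one}\otimes FP)(FP\otimes\oplax_{\one,P}),$$
which is non-zero by the unit axioms. So $F$ has no Frobenius monoidal structure.
\end{example}

\begin{example}
Let $M=\{1,a,b\}$ be the monoid with $ax=a$ and $bx=b$ for all $x\in M$. Take $K=\Bbbk M$ and $\varphi=\varepsilon\colon K\to\Bbbk$. The action of $a$ identifies $\Ind_\varphi(V)=V/K^+V$ with $aV$. As $a$ is grouplike, $\Ind_\varphi$ is strong monoidal, and hence Frobenius monoidal. But $\Ind_\varphi(K)=\Bbbk$, whereas $\CoInd_\varphi(K)=\Hom_K(\Bbbk,K)$ embeds in $aK\cap bK=0$. So $\varphi$ is not a Frobenius extension.
\end{example}

\subsection{Further questions}

Under the standing assumptions of Section~\ref{sec:cat}, the functor $F(\one)\otimes(-)\cong FG$ is adjoint to itself. In general, adjunctions of this kind need not come from duals \cite{HZ}.

\begin{question}
Can $F(\one)$ fail to have a left dual under the standing assumptions of Section~\ref{sec:cat}?
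\end{question}

Our proof of the converse uses a dimension count in Step 1 of Proposition~\ref{prop:criterion}.

\begin{question}
Does Theorem~\ref{thm:converse} hold over every commutative base ring?
\end{question}

\end{document}
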